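\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\MM}{\mathfrak{MM}_p}
\newcommand{\cMM}{\overline{\mathfrak{MM}}_p}
\newcommand{\cS}{\mathcal S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Inverse Spectral Problems for Collapsing Manifolds:\\ A Short Proof of Uniqueness and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurylev, Lassas, Lu and Yamaguchi proved that a limit of closed Riemannian manifolds with bounded diameter and sectional curvature is determined, uniquely and stably, by its heat kernel on a ball. We give a short proof of both statements that uses no structure theory of the limit space. Near every point, singular or not, waves lift to solutions of a wave equation on a Euclidean ball, where Tataru's theorem applies. It follows that two spaces with the same data are related by a unitary operator which intertwines multiplication by distance functions. By the Stone--Weierstrass theorem this operator comes from a map between the spaces, and that map is the isometry.
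\end{abstract}

\section{Introduction}

\subsection{Inverse problems for collapsing manifolds}

Fix an integer $n\ge1$ and $\Lambda,D>0$. Let $\MM=\MM(n,\Lambda,D)$ consist of the pointed, connected, closed, smooth Riemannian manifolds $(M,p,\mu)$ with
\[
\dim M=n,\qquad |\sec_M|\le\Lambda^2,\qquad \operatorname{diam}M\le D,
\]
where $\mu$ is the Riemannian measure divided by the total volume.

We compare pointed compact metric-measure spaces as in \cite[Definition 1.3]{KLLY}. The distance $d_{pmGH}(X,X')$ is the infimum of the $\e>0$ for which there are a measurable map $\psi:X\to X'$ with the following properties and a similar map from $X'$ to $X$. The map $\psi$ changes distances by less than $\e$, its image is an $\e$-net, and
\[
d'(\psi(p),p')<\e,\qquad \mu(\psi^{-1}(A))<\mu'(A^\e)+\e\quad\text{for all Borel sets }A\subset X'.
\]
Here $A^\e$ is the $\e$-neighborhood of $A$. Let $\cMM$ be the closure of $\MM$. Its elements may be singular, and may have any dimension from $0$ to $n$.

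Each $(X,p,\mu)\in\cMM$ carries the nonnegative weighted Laplacian $\Delta_X$ of Fukaya \cite{F87}. Write $\la_j$ for its eigenvalues and $\phi_j$ for eigenfunctions forming an orthonormal basis of the real space $L^2(X,\mu)$. The heat kernel is
\[
H(x,y,t)=\sum_{j\ge0}e^{-\la_jt}\phi_j(x)\phi_j(y).
\]
Objects attached to a second space $X'$ carry a prime. The following question is a form of Gel'fand's inverse problem.

\begin{problem}
Do the values of $H$ at a dense set of points of a ball $B_X(p,r)$ determine $(X,p,\mu)$? If so, is the determination stable?
\end{problem}

For smooth manifolds, uniqueness comes from Belishev's boundary control method and Tataru's unique continuation theorem \cite{Bel,BK,KKL,T}. Stability under a lower bound on the injectivity radius is proved in \cite{AKKLT}.

On $\cMM$ the problem was solved by Kurylev, Lassas, Lu and Yamaguchi \cite{KLLY}. They write $X$ as the quotient of a limit of frame bundles and prove Zygmund regularity of the metric and of the density of $\mu$, which requires an extension of a theorem of Montgomery and Zippin. They then recover the metric in eigenfunction coordinates and continue an isometry ball by ball through the regular set, using its convexity and an analysis of the cut locus.

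More recently, Honda and Lu \cite{HL} proved uniqueness for compact RCD spaces having an open, weakly convex subset of full measure that is a weighted Lipschitz Riemannian manifold. They establish unique continuation on that subset and develop a non-smooth boundary control method. Their theorem covers many spaces that are not considered here. To apply it to $\cMM$, however, one must first verify its hypotheses through the structure theory of collapsed limits.

\subsection{Main results}

We give new proofs of the following two results, which are Theorems 1.4 and 1.5 of \cite{KLLY}.

\begin{theorem}\label{uniq}
Let $r>0$ and $(X,p,\mu),(X',p',\mu')\in\cMM$. Let $(z_\alpha)_{\alpha\ge0}$ and $(z'_\alpha)_{\alpha\ge0}$ be dense sequences in $B_X(p,r)$ and $B_{X'}(p',r)$ with $z_0=p$, $z_0'=p'$, and let $(t_\ell)_{\ell\ge1}$ be dense in $(0,\infty)$. If
\[
H(z_\alpha,z_\beta,t_\ell)=H'(z'_\alpha,z'_\beta,t_\ell)\quad\text{for all }\alpha,\beta,\ell,
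\]
then there is a measure-preserving isometry $F$ of $X$ onto $X'$ with $F(p)=p'$.
\end{theorem}

\begin{theorem}\label{stab}
For every $r>0$ there is a continuous increasing function $\omega:[0,1)\to[0,\infty)$, depending only on $r,n,\Lambda,D$, with $\omega(0)=0$ and the following property. Let $0<\delta<1$ and $(X,p,\mu),(X',p',\mu')\in\cMM$. Let $(z_\alpha)_{\alpha=0}^N$ and $(z'_\alpha)_{\alpha=0}^N$ be $\delta$-nets in $B_X(p,r)$ and $B_{X'}(p',r)$ with $z_0=p$, $z'_0=p'$, and let $(t_\ell)_{\ell=1}^L$ be a $\delta$-net in $(\delta,\delta^{-1})$. If
\begin{equation}\label{close}
|H(z_\alpha,z_\beta,t_\ell)-H'(z'_\alpha,z'_\beta,t_\ell)|<\delta\quad\text{for all }\alpha,\beta,\ell,
\end{equation}
then $d_{pmGH}(X,X')<\omega(\delta)$.
\end{theorem}

Two observations shorten the proof. The first is that unique continuation needs no manifold inside $X$. It is enough to have, at each point, a map from a Euclidean ball that covers a neighborhood of the point with little loss of radius and pulls eigenfunctions back to solutions of an elliptic equation. Such maps exist at all points and on a uniform scale. Thus the regular set, the dimension of $X$ and the density of $\mu$ never appear. The second is that nothing has to be reconstructed. The data define a unitary operator $L^2(X)\to L^2(X')$, and we show in one global step that it is induced by an isometry.

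The ingredients have precedents. Lifting a collapsing sequence by the exponential map is the basic device of Fukaya \cite{F88}, and it is used for eigenfunction estimates in \cite{Kas} and \cite[Section 5]{KLLY}. Proposition \ref{UC} is a dual form of the approximate controllability on which \cite{KLLY,HL} also rest. The use of the algebra generated by distance functions is due to Belishev; see Belishev and Demchenko \cite{BD} for smooth manifolds with boundary. Non-branching of geodesics and Varadhan's formula are also used in \cite{HL}. Our last step is close in spirit to \cite{ABE}, and the passage from uniqueness to stability follows \cite{AKKLT,KLLY}. What we add is the combination of these ideas that makes the structure theory and the reconstruction unnecessary.

\subsection{Plan of the exposition}

Section \ref{s2} recalls the facts we need about limit spaces and their spectra. Section \ref{s3} proves unique continuation. Theorem \ref{uniq} is proved in Section \ref{s4}, and Theorem \ref{stab} in Section \ref{s5}. Besides textbook material we quote four classical results, Theorems \ref{LY}, \ref{Fu}, \ref{JK} and \ref{Ta}. No result of \cite{KLLY} or \cite{HL} is used.

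\section{Basic results on the limit spaces}\label{s2}

\subsection{Metric properties}

The class $\cMM$ is sequentially compact \cite{F87}. Convergence $X_i\to X$ means, equivalently, that the spaces embed isometrically in one compact metric space so that $X_i\to X$ in the Hausdorff distance, $p_i\to p$, and $\mu_i\to\mu$ in the Prokhorov distance; see \cite[Chapter 27]{V}. We fix such an embedding when we write $x_i\to x$ for $x_i\in X_i$ and $x\in X$.

Every $X\in\cMM$ is a geodesic space of curvature at least $-\Lambda^2$ in the sense of Alexandrov. In particular \emph{shortest paths do not branch}: two shortest paths of equal length with a common nontrivial initial segment coincide \cite[Chapter 10]{BBI}. By the Bishop--Gromov inequality, $\mu$ has full support. All balls below are open.

\subsection{Spectral estimates and convergence}

The first result is the Li--Yau estimate \cite{LY}, in the two-sided form of \cite{JLZ}, combined with the bound $c\,t^{n/2}\le\mu(B(x,\sqrt t))\le1$ for $t\le1$.

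\begin{theorem}\label{LY}
For $\eta\in(0,1)$ there is $C=C(n,\Lambda,D,\eta)$ such that, on every $M\in\MM$,
\begin{equation}\label{gauss}
C^{-1}e^{-d(x,y)^2/((4-\eta)t)}\le H(x,y,t)\le Ct^{-n/2}e^{-d(x,y)^2/((4+\eta)t)},\qquad 0<t\le1.
\end{equation}
\end{theorem}

The second is Fukaya's spectral convergence theorem \cite[Theorem 0.4]{F87}. For the uniform convergence of eigenfunctions, see \cite[Section 7]{CC}.

\begin{theorem}\label{Fu}
Let $M_i\in\MM$ converge to $X$. Then $\Delta_X$ has discrete spectrum $0=\la_0<\la_1\le\cdots$ and continuous eigenfunctions, and $\la_j^i\to\la_j$ for each $j$. Along a subsequence, the orthonormal eigenbases can be chosen so that $\phi^i_j(x_i)\to\phi_j(x)$ for each $j$ whenever $x_i\to x$.
\end{theorem}

On a manifold, \eqref{gauss} gives
\[
\sum_{k\le j}\phi_k(x)^2\le e\,H\big(x,x,(1+\la_j)^{-1}\big)\le C(1+\la_j)^{n/2}.
\]
By Theorem \ref{Fu} the outer inequality passes to limits. Keeping only the last term, or integrating over $X$, we obtain uniformly on $\cMM$
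\begin{equation}\label{weyl}
\|\phi_j\|_\infty^2\le C(1+\la_j)^{n/2},\qquad j+1\le C(1+\la_j)^{n/2}.
\end{equation}

Let $\cS$ be the algebra of continuous functions $m:[0,\infty)\to\R$ that decay faster than every power. For $m\in\cS$ put
\[
K_m(x,y)=\sum_j m(\la_j)\phi_j(x)\phi_j(y).
\]
By \eqref{weyl} the $j$-th term is at most $C_m(j+1)^{-2}$ in absolute value, uniformly on $\cMM$. Hence $K_m$ is continuous, and so is the function
\[
m(\Delta_X)f(x)=\langle f,K_m(\cdot,x)\rangle,\qquad f\in L^2(X).
\]
Besides $e^{-t\la}$, we use the following elements of $\cS$:
\[
m_\chi(\la)=\int_\R\chi(\tau)\cos(\tau\sqrt\la)\,d\tau,\qquad\chi\in C_c^\infty(\R).
\]

\begin{lemma}\label{kernels}
Let $X\in\cMM$ and $x,y\in X$.
\begin{enumerate}
\item[(1)] If $X_i\to X$ in $\cMM$, $x_i\to x$ and $y_i\to y$, then $K_m^i(x_i,y_i)\to K_m(x,y)$ for $m\in\cS$. Also $H_i(x_i,y_i,t_i)\to H(x,y,t)$ if $t_i\to t>0$.
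\item[(2)] \textup{(Varadhan's formula)} $\lim_{t\to0}4t\log H(x,y,t)=-d(x,y)^2$.
\item[(3)] \textup{(Finite speed)} If $\chi\in C_c^\infty(-s,s)$ and $d(x,y)\ge s$, then $K_{m_\chi}(x,y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the $X_i$ are manifolds, Theorem \ref{Fu} and dominated convergence give the first claim of (1) along a subsequence of any subsequence, hence along the whole sequence. For general $X_i$, use this case to replace $X_i,x_i,y_i$ by a manifold and two points that are $1/i$-close to them and change the value of the kernel by less than $1/i$. The claim on $H$ follows, since \eqref{weyl} bounds $\partial_tH$ uniformly for $t$ away from $0$.

By (1), the estimate \eqref{gauss} holds on $X$, and (2) follows. For (3), choose $s'<s$ with $\operatorname{supp}\chi\subset[-s',s']$. On a closed manifold, waves travel with unit speed, so $K_{m_\chi}$ vanishes at pairs of points more than $s'$ apart. Now apply (1).
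\end{proof}

\section{Unique continuation on the limit spaces}\label{s3}

\subsection{Local lifts}

The next theorem is obtained by composing $\exp_x$ with the harmonic coordinates of Jost and Karcher \cite{JK} for the pulled-back metric; see also \cite[Proposition 2.1(b)]{PWY}. It needs no bound on the injectivity radius, because $\pi$ is not required to be injective.

\begin{theorem}\label{JK}
For $\theta\in(0,1)$ there are $R,C>0$, depending only on $n,\Lambda,\theta$, with the following property. Put $Q=\{\xi\in\R^n:|\xi|<R\}$. For every $M\in\MM$ and $x\in M$ there is a local diffeomorphism $\pi:Q\to M$ with $\pi(0)=x$ whose pulled-back metric $g$ satisfies
\begin{equation}\label{almost}
\theta^2I\le(g_{kl})\le\theta^{-2}I
\end{equation}
and $\|g_{kl}\|_{C^{1,1/2}(Q)}\le C$.
\end{theorem}

\begin{lemma}\label{lift}
Let $\theta,R,Q$ be as above, $X\in\cMM$ and $x\in X$. There are a $C^1$ metric $g$ on $Q$ satisfying \eqref{almost} and a continuous map $\pi:Q\to X$ with $\pi(0)=x$ such that:
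\begin{enumerate}
\item[(1)] $\pi(\{|\xi|<\rho\})\supset B(x,\theta\rho)$ for $0<\rho\le R$;
\item[(2)] if $\Delta_X\phi=\la\phi$, then $u=\phi\circ\pi$ lies in $H^1_{loc}(Q)$ and solves $\Delta_gu=\la u$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
Take manifolds $M_i\to X$, points $x_i\to x$, and the corresponding $\pi_i,g_i$ of Theorem \ref{JK}. The maps $\pi_i$ are $\theta^{-1}$-Lipschitz. By the Arzel\`a--Ascoli theorem we may assume that $\pi_i\to\pi$ uniformly and $g_i\to g$ in $C^1$.

(1) Let $d(x,y)<\theta\rho'$ with $\rho'<\rho$, and take $y_i\to y$. For large $i$, a shortest path from $x_i$ to $y_i$ has length less than $\theta\rho'$. Lift it through $\pi_i$, starting at $0$. By \eqref{almost} every partial lift stays in the compact ball $\{|\xi|\le\rho'\}$, so the whole path lifts. Thus $y_i=\pi_i(\xi_i)$ with $|\xi_i|\le\rho'$, and $y=\pi(\xi)$ for any limit point $\xi$ of the $\xi_i$.

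(2) By linearity it suffices to treat the basis $\phi_j$ of Theorem \ref{Fu}. The functions $\phi_j^i\circ\pi_i$ solve $\Delta_{g_i}u=\la_j^iu$, are uniformly bounded, and converge pointwise to $\phi_j\circ\pi$. Caccioppoli's inequality bounds them in $H^1_{loc}(Q)$. They therefore converge weakly in that space, and the equation passes to the limit.
\end{proof}

\subsection{Domains of influence}

We use only the local Euclidean form of Tataru's theorem \cite{T}. See also \cite{BKL}, where it is stated for $C^1$ principal coefficients, continuous lower order coefficients and $H^1$ solutions.

\begin{theorem}\label{Ta}
Let $g$ be a $C^1$ metric on $Q$, and let $v\in H^1_{loc}(Q\times\R)$ solve $(\partial_t^2+\Delta_g)v=0$. Let $\Theta$ be smooth near a point $q\in Q\times\R$, with $|\partial_t\Theta|<|d_\xi\Theta|_g$ at $q$. If $v$ vanishes on $\{\Theta<\Theta(q)\}$ near $q$, then $v$ vanishes in a neighborhood of $q$.
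\end{theorem}

\begin{proposition}\label{UC}
Let $X\in\cMM$, $z\in X$, $\e,s>0$ and $f\in L^2(X)$. Then $f=0$ almost everywhere on $B(z,\e+s)$ if and only if
\begin{equation}\label{obs}
m_\chi(\Delta_X)f=0\ \text{ on }B(z,\e)\quad\text{for all }\chi\in C_c^\infty(-s,s).
\end{equation}
\end{proposition}

\begin{proof}
Necessity of \eqref{obs} follows from Lemma \ref{kernels}(3). Conversely, assume \eqref{obs}. Fix $0<\eta<s$ and $\chi\in C_c^\infty(-\eta,\eta)$, and consider the continuous wave
\begin{equation}\label{wave}
w(x,t)=\sum_jm_\chi(\la_j)\cos(t\sqrt{\la_j})\,\langle f,\phi_j\rangle\,\phi_j(x).
\end{equation}
We have $w(\cdot,t)=m_{\chi_t}(\Delta_X)f$, where $\chi_t(\tau)=\frac12(\chi(\tau-t)+\chi(\tau+t))$. Hence $w=0$ on $B(z,\e)\times(-S,S)$, where $S=s-\eta$. Fix $\theta\in(0,1)$ and let $R$ be as in Theorem \ref{JK}.

\medskip\noindent
\emph{Claim.} Let $0<T\le R$. If $w$ vanishes in a neighborhood of $\{x\}\times(t_0-T,t_0+T)$, then $w(\cdot,t_0)=0$ on $B(x,\theta^2T)$.

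\medskip
Take $g,\pi$ from Lemma \ref{lift} at $x$, and put $v(\xi,t)=w(\pi(\xi),t_0+t)$. By Caccioppoli's inequality and \eqref{weyl}, the local $H^1$ norms of $\phi_j\circ\pi$ grow at most polynomially in $\la_j$. So the lifted series \eqref{wave} converges in $H^1_{loc}(Q\times\R)$, and $(\partial_t^2+\Delta_g)v=0$. Moreover, $v$ vanishes in a neighborhood of $\{0\}\times(-T,T)$.

Suppose that $v(\xi_1,0)\ne0$ for some $|\xi_1|<\theta T$. Choose $\kappa>0$ so small that the function
\[
\Theta(\xi,t)=|\xi|+\theta\sqrt{t^2+\kappa^2}
\]
satisfies $\Theta(\xi_1,0)<\theta T$. Then $\{\Theta\le\Theta(\xi_1,0)\}$ is a compact subset of $Q\times(-T,T)$. The minimum of $\Theta$ on $\operatorname{supp}v$ is attained at a point $q$ of this set, and $q$ is not on the axis $\xi=0$. Thus $\Theta$ is smooth near $q$, and by \eqref{almost}
\[
|\partial_t\Theta|<\theta\le|d_\xi\Theta|_g.
\]
Since $v=0$ on $\{\Theta<\Theta(q)\}$, Theorem \ref{Ta} contradicts $q\in\operatorname{supp}v$. Therefore $v(\xi,0)=0$ for $|\xi|<\theta T$, and Lemma \ref{lift}(1) gives the Claim.

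\medskip
Now take $T=S/(k+1)$, with the integer $k$ so large that $T\le R$. Since $X$ is geodesic, the Claim shows by induction on $l=0,\dots,k$ that
\[
w=0\quad\text{on }B(z,\e+l\theta^2T)\times(-S+lT,\,S-lT).
\]
Take $l=k$, and let $k\to\infty$ and then $\theta\to1$. We find that $m_\chi(\Delta_X)f=w(\cdot,0)$ vanishes on $B(z,\e+s-\eta)$. Finally, choose $\chi\ge0$ with $\int\chi=1$ and let $\eta\to0$. Then $m_\chi(\Delta_X)f\to f$ in $L^2(X)$, so $f=0$ almost everywhere on $B(z,\e+s)$.
\end{proof}

\section{From the heat data to the metric-measure structure}\label{s4}

Write $B=B_X(p,r)$ and $B'=B_{X'}(p',r)$. Both main theorems will follow from the next statement.

\begin{theorem}\label{rigid}
Let $X,X'\in\cMM$. Let $Z\subset X\times X'$ be a set that contains $(p,p')$ and whose projections contain $B$ and $B'$. Suppose that
\begin{equation}\label{equal}
H(z,y,t)=H'(z',y',t)\quad\text{for all }(z,z'),(y,y')\in Z,\ t>0.
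\end{equation}
Then there is a measure-preserving isometry $F$ of $X$ onto $X'$ with $F(p)=p'$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{uniq}]
Apply Theorem \ref{rigid} to the closure $Z$ of the set of pairs $(z_\alpha,z'_\alpha)$. Its projections are compact and so contain $B$ and $B'$. The identity \eqref{equal} holds by continuity of the heat kernels.
\end{proof}

We turn to Theorem \ref{rigid}. By \eqref{equal} and Varadhan's formula, $d(z,y)=d'(z',y')$ for all $(z,z'),(y,y')\in Z$. Since $(p,p')\in Z$, the set $Z$ contains the graph of an isometry of $B$ onto $B'$, which we denote by $z\mapsto z'$.

\subsection{The intertwining operator}

\begin{lemma}\label{unitary}
There is a unitary operator $U:L^2(X)\to L^2(X')$ such that $U1=1$, $Ue^{-t\Delta_X}=e^{-t\Delta_{X'}}U$ for $t>0$, and
\begin{equation}\label{values}
\big(m(\Delta_{X'})Uf\big)(z')=\big(m(\Delta_X)f\big)(z)\quad\text{for }f\in L^2(X),\ m\in\cS,\ z\in B.
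\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{equal} are absolutely convergent Dirichlet series in $t$, so the coefficients of each $e^{-\la t}$ agree. Hence $K_m(z,y)=K'_m(z',y')$ for all $m\in\cS$ and $z,y\in B$. Since
\[
\langle K_{m_1}(\cdot,z),K_{m_2}(\cdot,y)\rangle=K_{m_1m_2}(z,y),
\]
the rule
\[
UK_m(\cdot,z)=K'_m(\cdot,z'),\qquad m\in\cS,\ z\in B,
\]
defines a linear isometry between the spans of these two families.

If $f$ is orthogonal to the first family, then $m(\Delta_X)f=0$ on $B$ for all $m\in\cS$. Proposition \ref{UC} with $s>D$ then gives $f=0$. The same holds on $X'$, so $U$ extends to a unitary operator.

Choosing $m$ with $m(0)=1$ and support in $[0,\la_1)\cap[0,\la_1')$ gives $U1=1$. The operator $e^{-t\Delta_X}$ acts on $K_m(\cdot,z)$ by multiplying $m$ by $e^{-t\la}$, and likewise on $X'$, so $U$ intertwines the semigroups. Finally, \eqref{values} is the identity $\langle Uf,UK_m(\cdot,z)\rangle=\langle f,K_m(\cdot,z)\rangle$.
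\end{proof}

\subsection{Distance functions}

Put $d_z=d(z,\cdot)$. From now on we identify a bounded function with the operator of multiplication by it.

\begin{lemma}\label{dist}
For every $z\in B$ we have $Ud_zU^{-1}=d'_{z'}$.
\end{lemma}

\begin{proof}
Given $\sigma>0$, choose $0<\e<\min\{\sigma,\,r-d(p,z)\}$ and put $s=\sigma-\e$. The isometry $B\to B'$ maps $B(z,\e)$ onto $B(z',\e)$. By \eqref{values}, condition \eqref{obs} holds for $f$ at $z$ if and only if it holds for $Uf$ at $z'$. So, by Proposition \ref{UC}, $U$ maps the subspace of functions vanishing on $B(z,\sigma)$ onto the subspace of functions vanishing on $B(z',\sigma)$. Being unitary, it intertwines the orthogonal projections onto these subspaces:
\[
U\,\mathbf 1_{\{d_z\ge\sigma\}}\,U^{-1}=\mathbf 1_{\{d'_{z'}\ge\sigma\}}.
\]
Integrate this identity, in the weak sense, over $0<\sigma<D$.
\end{proof}

\begin{lemma}\label{separate}
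The functions $d_z$, $z\in B$, separate the points of $X$.
\end{lemma}

\begin{proof}
Suppose $d(z,x)=d(z,y)$ for all $z\in B$. If $x=p$, then $y=p$. Otherwise, take a shortest path $\gamma$ from $p$ to $x$ and a point $z\in B\setminus\{p\}$ on it. Then
\[
d(p,z)+d(z,y)=d(p,z)+d(z,x)=d(p,x)=d(p,y).
\]
So following $\gamma$ up to $z$, and then a shortest path from $z$ to $y$, gives a shortest path of the same length as $\gamma$. Shortest paths do not branch, and hence $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Consider the set of $a\in C(X)$ for which $UaU^{-1}$ is multiplication by a continuous function on $X'$. It is a subalgebra containing the constants. It is closed, because the measures have full support and so the operator norm of a continuous function is its supremum norm. By Lemmas \ref{dist} and \ref{separate} and the Stone--Weierstrass theorem, it is all of $C(X)$.

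The same argument applies to $U^{-1}$. Thus conjugation by $U$ is an algebra isomorphism between $C(X)$ and $C(X')$. By Gelfand duality there is a homeomorphism $F:X\to X'$ with
\[
U^{-1}bU=b\circ F,\qquad b\in C(X').
\]
Taking $b=d'_{p'}$ gives $d'_{p'}\circ F=d_p$, so $F(p)=p'$. Applying both sides to the function $1$ gives $U^{-1}b=b\circ F$. Therefore
\[
\int_Xb\circ F\,d\mu=\langle U^{-1}b,1\rangle=\langle b,U1\rangle=\int_{X'}b\,d\mu',
\]
and $F$ preserves the measures. Since $U$ intertwines the semigroups, the continuous functions $\phi'_j\circ F=U^{-1}\phi'_j$ form an orthonormal eigenbasis of $\Delta_X$ with eigenvalues $\la'_j$. Hence
\[
H(x,y,t)=H'(F(x),F(y),t)\quad\text{for all }x,y\in X,\ t>0,
\]
and $F$ is an isometry by Varadhan's formula.
\end{proof}

\section{Stability of the inverse problem}\label{s5}

\begin{proof}[Proof of Theorem \ref{stab}]
For $\delta>0$, let $\omega_0(\delta)$ be the supremum of $d_{pmGH}(X,X')$ over all pairs that satisfy the hypotheses of the theorem with some parameter not exceeding $\delta$. This function is nondecreasing and bounded by $D$. It suffices to prove that $\omega_0(\delta)\to0$ as $\delta\to0$. Indeed,
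\[
\omega(\delta)=\delta+\int_1^2\omega_0(s\delta)\,ds,\qquad\omega(0)=0,
\]
is then continuous and increasing, and $\omega(\delta)>\omega_0(\delta)$ for $\delta>0$.

Suppose to the contrary that pairs $X_i,X_i'$ satisfy the hypotheses with $\delta_i\to0$, while $d_{pmGH}(X_i,X_i')\ge c>0$. Passing to a subsequence, we have $X_i\to X$ and $X'_i\to X'$ inside compact spaces $E$ and $E'$. Passing to a further subsequence, the finite sets
\[
Z_i=\{(z^i_\alpha,z'^{\,i}_\alpha):0\le\alpha\le N_i\}\subset E\times E'
\]
converge in the Hausdorff distance to a compact set $Z\subset X\times X'$, which contains $(p,p')$.

Every point of $B$ is a limit of points $x_i\in X_i$. These lie in $B_{X_i}(p_i,r)$ for large $i$, and hence within $\delta_i$ of the net. So the first projection of $Z$ contains $B$, and likewise the second contains $B'$. Any two points of $Z$ are limits of points of $Z_i$, and every $t>0$ is a limit of measurement times. Thus \eqref{close} and Lemma \ref{kernels}(1) give \eqref{equal}. By Theorem \ref{rigid} there is a measure-preserving isometry $F:X\to X'$ with $F(p)=p'$.

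Glue $E$ to $E'$ along $F$. In the resulting space, the Hausdorff distance between $X_i$ and $X_i'$, the Prokhorov distance between their measures, and the distance between their base points are all less than some $\eta_i\to0$. Choose Borel maps $X_i\to X_i'$ and $X_i'\to X_i$ that move points by less than $\eta_i$. They show that $d_{pmGH}(X_i,X_i')\le2\eta_i$, a contradiction.
\end{proof}

\end{document}
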